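\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Global attractor by comparison]{A short proof of the existence of the
global attractor for the parabolic $p$-Laplacian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geredeli and Khanmamedov proved that the parabolic $p$-Laplacian equation with
a degenerate weight and a source term of arbitrary growth has a global
attractor in $L^{2}(\R^{n})$. We give a short proof of their theorem,
well-posedness included, under the same hypotheses. Up to an error that tends
to zero, all solutions are dominated by one square integrable function, so
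asymptotic compactness follows from the dominated convergence theorem.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the global attractor of the equation
\begin{equation}\label{eq}
u_{t}-\operatorname{div}(\sigma (x)|\nabla u|^{p-2}\nabla u)+\beta
(x)u+f(u)=g(x),\qquad (t,x)\in (0,\infty )\times \R^{n},
\end{equation}
subject to
\begin{equation}\label{ic}
u(0,x)=u_{0}(x).
\end{equation}
Throughout, $p\geq 2$, $n\geq 2$, the functions $g$ and $u_{0}$ lie in
$L^{2}(\R^{n})$, and for some positive constants $\beta_0$, $r_0$, $c$,
\begin{gather}
\sigma \geq 0,\qquad \sigma \in L_{loc}^{1}(\R^{n}),\qquad
\sigma^{-\frac{2n}{n(p-2)+2p}}\in L_{loc}^{1}(\R^{n}),\label{hs}\\
\beta \geq 0,\qquad \beta \in L^{\infty }(\R^{n}),\qquad
\beta \geq \beta _{0}\ \text{ a.e. on }\{|x|\geq r_{0}\},\label{hb}\\
f\in C^{1}(\R),\qquad f(s)s\geq 0\ \text{ and }\ f'(s)>-c\
\text{ for all }s\in\R.\label{hf}
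\end{gather}

On bounded domains, attractors of parabolic equations are usually obtained
from compact Sobolev embeddings; see \cite{Lad,Tem}, and \cite{TY} for the
$p$-Laplacian. Anh and Ke \cite{AK} treated weighted $p$-Laplacians for which
such an embedding is still available. On $\R^n$ it generally is not. A common
substitute is to estimate the tails of solutions with spatial cut-off
functions, as in \cite{Wang}, but this does not apply directly here, because
\eqref{hs} gives no control of $\sigma$ at infinity.

The existence of the attractor under \eqref{hs}--\eqref{hf} is due to Geredeli
and Khanmamedov \cite{GK}, and theirs is the only proof in this generality
known to us. They construct solutions by Galerkin approximation, and identify
the limit by Aubin type compactness, weak compactness in Orlicz spaces and
monotonicity. For asymptotic compactness they pass to the limit a second time,
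along a sequence of trajectories, compare energy equalities on long time
intervals, and estimate an iterated lower limit.

We replace these arguments by two observations. $(i)$ Let $\psi\geq0$ solve
\begin{equation}\label{bar}
-\operatorname{div}(\sigma |\nabla \psi|^{p-2}\nabla \psi)+\beta\psi=|g|.
\end{equation}
The source term has a favourable sign wherever $|u|>\psi$, and therefore
$(|u|-\psi)^{+}$ decays in $L^2$. It is then enough to have compactness for
almost everywhere convergence, which Rellich's theorem provides. $(ii)$ The
gradient flow of the energy satisfies a variational inequality, which says that
a certain linear functional of the test function is bounded below. Such a
functional is zero, and this is the weak form of \eqref{eq}. As a result, we
never take a weak limit of solutions, and we need no energy equality.

Several ideas are borrowed. Domination by the solution of an auxiliary problem
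was used to get compactness for semilinear equations on unbounded domains by
Arrieta, Cholewa, Dlotko and Rodr\'{\i}guez-Bernal \cite{ACDR}, and attracting
order intervals for monotone semigroups are studied in \cite{CR}. Observation
$(i)$ adapts this idea to \eqref{eq}. The use of subdifferentials for
$p$-Laplacian flows is classical \cite{Br}. The functional setting, the
H\"older--Sobolev argument in Lemma \ref{emb} and the use of truncations as
test functions, in particular for uniqueness, come from \cite{GK}. All that we
need of them is proved below. Besides basic facts on Sobolev and Banach spaces,
we quote two abstract textbook theorems, the existence theorem for convex
gradient flows and the usual criterion for a global attractor. Each is stated
where it is used.

We prove the theorem of \cite{GK} in the following form. The last assertion is
a by-product of the method.

\begin{theorem}\label{main}
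Under \eqref{hs}--\eqref{hf}, the weak solutions of \eqref{eq}--\eqref{ic}
define a continuous semigroup $\{S(t)\}_{t\geq0}$ on $L^{2}(\R^{n})$. This
semigroup has a global attractor: there is a compact set
$\mathcal{A}\subset L^{2}(\R^{n})$ such that $S(t)\mathcal{A}=\mathcal{A}$ for
all $t\geq0$ and
\[
\lim_{t\to\infty}\,\sup_{u_0\in B}
\operatorname{dist}_{L^2}(S(t)u_0,\mathcal{A})=0
\]
for every bounded $B\subset L^{2}(\R^{n})$. Moreover, $|v|\leq\psi$ a.e.\ for
every $v\in\mathcal{A}$.
\end{theorem}

Section 2 contains the definitions and two lemmas on the energy space.
Section 3 constructs the semigroup, and Section 4 the attractor. Conditions
\eqref{hs}--\eqref{hf} are assumed in all statements.

\section{Preliminaries}

We write $H=L^{2}(\R^{n})$, with inner product $(\cdot,\cdot)$ and norm
$\|\cdot\|$, and we put $B_r=\{|x|<r\}$ and $s^+=\max\{s,0\}$. Integrals with
no indicated domain are taken over $\R^n$. The following two definitions are
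those of \cite{GK}.

\begin{definition}
The space $W$ is the completion of $C_{0}^{\infty }(\R^{n})$ for the norm
\[
\|v\|_{W}=\Big(\int\sigma|\nabla v|^{p}\Big)^{1/p}
+\Big(\int\beta v^{2}\Big)^{1/2}.
\]
\end{definition}

Through $v\mapsto(\nabla v,v)$, the space $W$ is a closed subspace of
$L^p(\sigma\,dx;\R^n)\times L^2(\beta\,dx)$, so it is separable and reflexive.
Lemma \ref{emb} identifies it with a subspace of $H$. The functional
\[
J(v)=\frac1p\int\sigma|\nabla v|^{p}+\frac12\int\beta v^{2}
\]
is convex and continuous on $W$, hence weakly lower semicontinuous. Its
G\^ateaux derivative $A:W\to W^*$ is given by
\[
\langle Au,v\rangle=\int\sigma|\nabla u|^{p-2}\nabla u\cdot\nabla v
+\int\beta uv .
\]
One of the two terms of $\|v\|_W$ is at least half of their sum, so
\begin{equation}\label{coer}
pJ(v)\geq\langle Av,v\rangle\geq\mu(\|v\|_W),\qquad
\mu(r):=\min\{(r/2)^2,(r/2)^p\}.
\end{equation}

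\begin{definition}
A weak solution of \eqref{eq}--\eqref{ic} on $[0,T]$ is a function
\[
u\in C([0,T];H)\cap L^{p}(0,T;W)\cap W_{loc}^{1,2}(0,T;H)
\]
such that $u(0)=u_0$, $f(u)u\in L^1((0,T)\times\R^n)$ and, for each
$v\in W\cap L^{\infty}(\R^n)$,
\begin{equation}\label{weak}
(u_t,v)+\langle Au,v\rangle+\int f(u)v=(g,v)\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{definition}

\begin{remark}\label{null}
By \eqref{hf} we have $f(0)=0$ and $|f(s)|\leq f(s)s+C|s|$, where
$C=\max_{[-1,1]}|f'|$. Thus $f(u(t))\in L^1+L^2$ for a.e.\ $t$, and
\eqref{weak} makes sense. Moreover, the exceptional set of times can be chosen
independently of $v$. Indeed, for each $k\in\mathbb N$ take a countable
$W$-dense subset of $\{v\in W:|v|\leq k\}$, and discard the exceptional times
of all these functions. At the remaining times \eqref{weak} extends to every
$v\in W\cap L^\infty$, since it is preserved when uniformly bounded test
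functions converge in $W$, in $H$ and a.e. We may therefore choose $v$
depending on $t$.
\end{remark}

\begin{lemma}\label{emb}
The space $W$ embeds continuously in $H$ and in $W^{1,1}_{loc}(\R^n)$; in
particular, $\|v\|\leq C_0\|v\|_W$ for some $C_0>0$. If $\{v_m\}$ is bounded in
$W$, then
\begin{itemize}
\item[(a)] a subsequence of $\{v_m\}$ converges a.e.\ in $\R^n$;
\item[(b)] if $v_m\to v$ in $H$, then $v\in W$ and $v_m\to v$ weakly in $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q=\frac{2n}{n+2}\in[1,2)$, so that $\frac{q}{p-q}=\frac{2n}{n(p-2)+2p}$.
For $v\in C_0^\infty(\R^n)$, H\"older's inequality and \eqref{hs} give
\[
\int_{B_r}|\nabla v|^q\leq\Big(\int\sigma|\nabla v|^p\Big)^{q/p}
\Big(\int_{B_r}\sigma^{-\frac{q}{p-q}}\Big)^{1-q/p}\leq C_r\|v\|_W^q .
\]
Fix $\zeta\in C_0^\infty(B_{2r_0})$ equal to $1$ on $B_{r_0}$. The Sobolev
conjugate of $q$ is $2$, so
\[
\|v\|_{L^2(B_{r_0})}\leq C\|\nabla(\zeta v)\|_{L^q}
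\leq C'\big(\|\nabla v\|_{L^q(B_{2r_0})}
+\|v\|_{L^2(\R^n\setminus B_{r_0})}\big).
\]
Also $\|v\|_{L^2(\R^n\setminus B_{r_0})}\leq\beta_0^{-1/2}\|v\|_W$ by
\eqref{hb}, and hence $\|v\|\leq C_0\|v\|_W$. Thus a $W$-Cauchy sequence in
$C_0^\infty(\R^n)$ converges in $H$ and in $W^{1,1}_{loc}$ to a function $v$.
Passing to an a.e.\ convergent subsequence, we see that its limit in the
weighted product space is $(\nabla v,v)$. This proves the embeddings. Now (a)
follows from Rellich's theorem on balls and a diagonal argument, and (b) from
the reflexivity of $W$.
\end{proof}

For real numbers $a\leq0\leq b$ with $a<b$, and for $r\geq 0$, put
\[
P_{a,b}(s)=\max\{a,\min\{s,b\}\},\qquad \nu(r)=2^{1-p}\mu(r/C_0).
\]
The function $\nu$ is continuous and strictly increasing, and $\nu(0)=0$.

\begin{lemma}\label{trunc}
If $u,v\in W$, then $z=P_{a,b}(u-v)$ belongs to $W\cap L^\infty(\R^n)$ and
\[
\langle Au-Av,z\rangle\geq\nu(\|z\|).
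\]
\end{lemma}

\begin{proof}
Let $w=u-v$ and take $w_m\in C_0^\infty(\R^n)$ with $w_m\to w$ in $W$. Choose
smooth $h_m:\R\to\R$ with $h_m(0)=0$, $|h_m'|\leq1$ and $h_m\to P_{a,b}$
pointwise. Then $h_m(w_m)\in C_0^\infty(\R^n)$,
$\|h_m(w_m)\|_W\leq\|w_m\|_W$ and, by dominated convergence,
\[
\|h_m(w_m)-z\|\leq\|w_m-w\|+\|h_m(w)-z\|\to0 .
\]
So $z\in W$ by Lemma \ref{emb}(b). We have $wz\geq z^2$, and
$\nabla z=\mathbf 1_{\{a<w<b\}}\nabla w$ by the chain rule in $W^{1,1}_{loc}$
\cite[Section 7.4]{GT}. Combining this with the well-known inequality
\begin{align*}
&(|\xi|^{p-2}\xi-|\eta|^{p-2}\eta)\cdot(\xi-\eta)\\
&\qquad=\tfrac12(|\xi|^{p-2}+|\eta|^{p-2})|\xi-\eta|^2
+\tfrac12(|\xi|^{p-2}-|\eta|^{p-2})(|\xi|^2-|\eta|^2)\\
&\qquad\geq 2^{1-p}|\xi-\eta|^p,
\end{align*}
we get $\langle Au-Av,z\rangle\geq2^{1-p}\langle Az,z\rangle$. It remains to
apply \eqref{coer} and Lemma \ref{emb}.
\end{proof}

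\section{Well-posedness}

For a convex function $\Phi:H\to[0,\infty]$, the relation
$\xi\in\partial\Phi(u)$ means that $\Phi(u)<\infty$ and
$(\xi,v-u)\leq\Phi(v)-\Phi(u)$ for all $v\in H$. We use the following classical
result, valid in any real Hilbert space
\cite[Theorem 3.6 and Proposition 3.12]{Br}.

\begin{quote}\itshape
Let $\Phi:H\to[0,\infty]$ be convex, lower semicontinuous and finite on a dense
set, and let $N:H\to H$ be Lipschitz. For every $u_0\in H$ and $T>0$ there is
$u\in C([0,T];H)$, belonging to $W^{1,2}(\varepsilon,T;H)$ for each
$\varepsilon\in(0,T)$, such that $u(0)=u_0$ and $N(u)-u_t\in\partial\Phi(u)$
for a.e.\ $t\in(0,T)$.
\end{quote}

Our task is to show that, with no growth condition on $f$, such an inclusion
implies \eqref{weak}.

\begin{theorem}\label{exist}
For all $u_0\in H$ and $T>0$, problem \eqref{eq}--\eqref{ic} has a weak
solution which satisfies, for $0\leq s\leq t\leq T$,
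\begin{equation}\label{energy}
\int_s^t\Big(\langle Au,u\rangle+\int f(u)u\Big)d\tau
\leq\frac12\|u(s)\|^2+\int_s^t(g,u)\,d\tau .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{hf}, the function $G(s)=\int_0^s(f(r)+cr)\,dr$ is convex and
nonnegative, and $G(s)\leq C_Ms^2$ for $|s|\leq M$. Define
\[
\Phi(v)=J(v)+\int G(v)\quad\text{for }v\in W,\qquad
\Phi(v)=\infty\quad\text{for }v\in H\setminus W.
\]
Then $\Phi$ is convex, and it is finite on $W\cap L^\infty$, which is dense in
$H$. It is also lower semicontinuous. Indeed, if $v_m\to v$ in $H$ and
$\Phi(v_m)\leq M$, then $v_m\to v$ weakly in $W$ by \eqref{coer} and Lemma
\ref{emb}(b). The weak lower semicontinuity of $J$ and Fatou's lemma, applied
along an a.e.\ convergent subsequence, give $\Phi(v)\leq M$. Let $u$ be the
function provided by the quoted result with $N(u)=cu+g$.

Fix a time at which $cu+g-u_t\in\partial\Phi(u)$. At this time $u\in W$ and
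$G(u)\in L^1$. For $v\in W\cap L^\infty$ and $0<\theta\leq1$, put
$u^\theta=u+\theta(v-u)$. Then
\[
(cu+g-u_t,v-u)\leq\frac{J(u^\theta)-J(u)}{\theta}
+\int\frac{G(u^\theta)-G(u)}{\theta}.
\]
The last integrand is integrable for $\theta=1$, and by convexity it decreases
to $(f(u)+cu)(v-u)$ as $\theta\downarrow0$. The inequality keeps its integral
bounded below. By monotone convergence, $f(u)(v-u)\in L^1$ and
\begin{equation}\label{vi}
(u_t-g,v-u)+\langle Au,v-u\rangle+\int f(u)(v-u)\geq0 .
\end{equation}
The choice $v=0$ gives $f(u)u\in L^1$ and
\begin{equation}\label{diff}
(u_t,u)+\langle Au,u\rangle+\int f(u)u\leq(g,u).
\end{equation}
We may now separate the terms of \eqref{vi} that contain $v$, and find that the
linear functional
\[
v\mapsto(u_t-g,v)+\langle Au,v\rangle+\int f(u)v
\]
is bounded below on the vector space $W\cap L^\infty$. Hence it vanishes, which
is \eqref{weak}.

It remains to check integrability in time. Since $W$ is reflexive and embeds in
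$H$, the functionals $(h,\cdot)$, $h\in H$, are dense in $W^*$. So
$u:(0,T)\to W$ is weakly measurable, and therefore measurable, $W$ being
separable. Integration of \eqref{diff} gives \eqref{energy}, first for $s>0$
and then, by continuity of $u$, for $s=0$. Thus
$f(u)u\in L^1((0,T)\times\R^n)$. Finally, $u\in L^p(0,T;W)$ because
$\|u\|_W\leq\langle Au,u\rangle^{1/p}+\|\beta\|_{L^\infty}^{1/2}\|u\|$.
\end{proof}

\begin{theorem}\label{uniq}
Any two weak solutions $u$ and $v$ of \eqref{eq} on $[0,T]$ satisfy
\begin{equation}\label{lip}
\|u(t)-v(t)\|\leq e^{ct}\|u(0)-v(0)\|,\qquad 0\leq t\leq T.
\end{equation}
\end{theorem}

\begin{proof}
Let $w=u-v$ and $z_k=P_{-k,k}(w)$. By \eqref{hf},
$(f(u)-f(v))z_k\geq-cwz_k\geq-cw^2$. Remark \ref{null} and Lemma \ref{trunc}
allow us to test the difference of the equations with $z_k$, and give
$(w_t,z_k)\leq c\|w\|^2$ for a.e.\ $t$. As $k\to\infty$ we have $z_k\to w$ in
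$H$, so $\frac{d}{dt}\|w\|^2\leq2c\|w\|^2$. Since $w\in C([0,T];H)$, this
implies \eqref{lip}.
\end{proof}

Consequently $S(t)u_0=u(t)$ defines a semigroup on $H$, all of whose
trajectories satisfy \eqref{energy}. By \eqref{lip} and the continuity of
trajectories, the map $(t,u_0)\mapsto S(t)u_0$ is continuous on
$[0,\infty)\times H$.

\section{Existence of the global attractor}

We first solve \eqref{bar}. The functional $v\mapsto J(v)-(|g|,v)$ is weakly
lower semicontinuous on $W$, and coercive by \eqref{coer} and Lemma \ref{emb}.
It therefore has a minimizer $\psi\in W$, and
\begin{equation}\label{psi}
\langle A\psi,v\rangle=(|g|,v)\qquad\text{for all }v\in W.
\end{equation}
For $z=P_{-1,0}(\psi)$, Lemma \ref{trunc} gives
$\nu(\|z\|)\leq\langle A\psi,z\rangle=(|g|,z)\leq0$. Hence $z=0$, that is,
$\psi\geq0$. The next theorem is the main step of the proof.

\begin{theorem}\label{dom}
For every bounded set $B\subset H$,
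\begin{equation}\label{decay}
\lim_{t\to\infty}\,\sup_{u_0\in B}\big\|(|S(t)u_0|-\psi)^+\big\|=0 .
\end{equation}
In particular, the ball $\{\|v\|\leq R\}$ with $R=\|\psi\|+1$ is absorbing: it
contains $S(t)B$ for all sufficiently large $t$.
\end{theorem}

\begin{proof}
Let $u(t)=S(t)u_0$, $z=(u-\psi)^+$ and $z_k=P_{0,k}(u-\psi)$. Where $z_k\neq0$
we have $u>\psi\geq0$, so $f(u)z_k\geq0$. Testing \eqref{weak} and \eqref{psi}
with $z_k$ and subtracting, we obtain, for a.e.\ $t$,
\[
(u_t,z_k)+\langle Au-A\psi,z_k\rangle=(g-|g|,z_k)-\int f(u)z_k\leq0 .
\]
By Lemma \ref{trunc}, $(u_t,z_k)+\nu(\|z_k\|)\leq0$. Now $z_k\to z$ in $H$, and
$v\mapsto\frac12\|(v-\psi)^+\|^2$ is a $C^1$ function on $H$ with gradient
$(v-\psi)^+$. Hence
\[
\frac12\frac{d}{dt}\|z\|^2+\nu(\|z\|)\leq0 .
\]
Thus $\|z\|$ is nonincreasing, and
\[
t\,\nu(\|z(t)\|)\leq\int_0^t\nu(\|z\|)\,d\tau
\leq\frac12\|z(0)\|^2\leq\frac12\|u_0\|^2 .
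\]
So $\|(u(t)-\psi)^+\|\to0$ uniformly for $u_0\in B$. The function $-u$ solves
\eqref{eq} with $f(s)$ and $g$ replaced by $-f(-s)$ and $-g$. This change
affects neither \eqref{hf} nor \eqref{psi}, so the same conclusion holds for
$(-u-\psi)^+$. Since $(|u|-\psi)^+=(u-\psi)^++(-u-\psi)^+$, we have proved
\eqref{decay}. The last assertion follows from $|u|\leq\psi+(|u|-\psi)^+$.
\end{proof}

\begin{theorem}\label{ac}
The semigroup is asymptotically compact: if $\{\varphi_m\}$ is bounded in $H$
and $t_m\to\infty$, then $\{S(t_m)\varphi_m\}$ has a subsequence that converges
in $H$.
\end{theorem}

\begin{proof}
For large $m$, Theorem \ref{dom} gives $\|S(t)\varphi_m\|\leq R$ on
$[t_m-1,t_m]$. By \eqref{coer} and \eqref{energy},
\[
\int_{t_m-1}^{t_m}\mu(\|S(t)\varphi_m\|_W)\,dt\leq\frac12R^2+R\|g\|.
\]
We can therefore choose $s_m\in[t_m-1,t_m]$ such that the functions
$v_m=S(s_m)\varphi_m$ are bounded in $W$. By Lemma \ref{emb}(a), after passing
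to a subsequence, $v_m$ converges a.e.\ and $t_m-s_m\to\tau\in[0,1]$.

The functions $\overline v_m=\max\{-\psi,\min\{v_m,\psi\}\}$ converge a.e.\ and
are dominated by $\psi\in H$, so they converge in $H$ to some $v$. By
\eqref{decay},
\[
\|v_m-\overline v_m\|=\|(|v_m|-\psi)^+\|\to0 .
\]
Hence $v_m\to v$ in $H$, and $S(t_m)\varphi_m=S(t_m-s_m)v_m\to S(\tau)v$ in
$H$.
\end{proof}

A continuous semigroup on a Banach space which has a bounded absorbing set and
is asymptotically compact has a compact invariant set that attracts all bounded
sets (see \cite[Chapter 3]{Lad} or \cite[Chapter I, Section 1]{Tem}). By
Theorems \ref{dom} and \ref{ac}, this yields the attractor $\mathcal A$. Since
$S(t)\mathcal A=\mathcal A$, the choice $B=\mathcal A$ in \eqref{decay} shows
that $|v|\leq\psi$ a.e.\ for all $v\in\mathcal A$. Theorem \ref{main} is
proved.

\begin{thebibliography}{99}

\bibitem{AK} C. T. Anh and T. D. Ke, \emph{Long-time behavior for quasilinear
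parabolic equations involving weighted $p$-Laplacian operators}, Nonlinear
Anal. \textbf{71} (2009), 4415--4422.

\bibitem{ACDR} J. M. Arrieta, J. W. Cholewa, T. Dlotko and A.
Rodr\'{\i}guez-Bernal, \emph{Asymptotic behavior and attractors for reaction
diffusion equations in unbounded domains}, Nonlinear Anal. \textbf{56} (2004),
515--554.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes
de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{CR} J. W. Cholewa and A. Rodr\'{\i}guez-Bernal, \emph{Extremal
equilibria for monotone semigroups in ordered spaces with application to
evolutionary equations}, J. Differential Equations \textbf{249} (2010),
485--525.

\bibitem{GK} P. G. Geredeli and A. Kh. Khanmamedov, \emph{Long-time dynamics of
the parabolic $p$-Laplacian equation}, arXiv:1202.6068 (2012).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
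Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Lad} O. Ladyzhenskaya, \emph{Attractors for Semigroups and Evolution
Equations}, Cambridge University Press, Cambridge, 1991.

\bibitem{TY} S. Takeuchi and T. Yokota, \emph{Global attractors for a class of
degenerate diffusion equations}, Electron. J. Differential Equations
\textbf{2003}, No. 76, 1--13.

\bibitem{Tem} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in
Mechanics and Physics}, 2nd ed., Springer, New York, 1997.

\bibitem{Wang} B. Wang, \emph{Attractors for reaction-diffusion equations in
unbounded domains}, Physica D \textbf{128} (1999), 41--52.

\end{thebibliography}

\end{document}
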